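\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Om}{\widehat\Omega}
\newcommand{\ve}{\varepsilon}
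\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Singularity of the $n$-th eigenvalue of Sturm--Liouville problems with semidefinite integrable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Liu, Wu and Zhu determined the jumps of the $n$-th eigenvalue of $d$-dimensional Sturm--Liouville problems whose coefficients vary in $L^\infty$, with uniformly positive leading coefficient and weight. We treat all systems $y'=Rz$, $z'=(Q-\lambda W)y$ with integrable Hermitian coefficients and $R,W\ge0$, and we ask only that the primitives of the coefficients converge uniformly. The jump number is then their boundary term plus the change of an index of the energy on functions of zero weight. It can be arbitrarily large. We determine the singular set of each eigenvalue, all possible limits of the spectrum, and the singular boundary conditions of each fixed equation. Finally, we prove that every regular linear Hamiltonian system with nonnegative weight and spectrum bounded from below can be transformed into a system of this class.
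\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the $d$-dimensional Sturm--Liouville system
\begin{equation}\label{eq}
y'=Rz,\qquad z'=(Q-\lambda W)y\qquad\text{on }[a,b],
\end{equation}
where $d\ge1$. We make only the following assumptions.

\medskip\noindent{\bf Hypothesis 1.}
\begin{itemize}
\item[(i)] $R,Q,W\in L^1([a,b],\CC^{d\times d})$ are Hermitian;
\item[(ii)] $R(t)\ge0$ and $W(t)\ge0$ for a.e.\ $t$.
\end{itemize}
For $R=P^{-1}$, system \eqref{eq} is the equation $-(Py')'+Qy=\lambda Wy$. We impose a self-adjoint boundary condition
\begin{equation}\label{bc}
A\rho+B\eta=0,\qquad \rho=\rho(y)=\binom{-y(a)}{y(b)},\quad \eta=\binom{z(a)}{z(b)},
\end{equation}
where $A,B\in\CC^{2d\times2d}$, $\operatorname{rank}(A\,|\,B)=2d$ and $AB^*=BA^*$. Write $\omega=(R,Q,W)$, $\mathbf A=[A\,|\,B]$ and $\xi=(\omega,\mathbf A)$.

Let $E_\lambda$ be the space of solutions of \eqref{eq}--\eqref{bc}. A solution with $Wy=0$ a.e.\ belongs to every $E_\lambda$. We call it a \emph{null solution}, and denote the dimension of the space of null solutions by $r(\xi)$. As in \cite{KSH}, $\lambda$ is an eigenvalue if $\dim E_\lambda>r(\xi)$, and its multiplicity is $\dim E_\lambda-r(\xi)$. If $R,W>0$ a.e., then $r(\xi)=0$ and these are the usual notions. The eigenvalues are real, discrete and bounded from below, and we list them with multiplicity as
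\[
\lambda_1(\xi)\le\lambda_2(\xi)\le\cdots .
\]
We set $\lambda_n=+\infty$ if there are fewer than $n$ eigenvalues, and $\lambda_n=-\infty$ for $n\le0$. Limits and continuity are understood in $[-\infty,+\infty]$.

Rellich \cite{Rel} observed that $\lambda_n$ can be discontinuous in the boundary condition. For $d=1$ and positive $P,W$, the jumps were described by Everitt, M\"oller and Zettl \cite{EMZ} for separated conditions, and by Kong, Wu and Zettl \cite{KWZ} in general. Hu, Liu, Wu and Zhu \cite{HLWZ} solved the problem in every dimension for real $P,Q,W\in L^\infty$ with $P$ and $W$ uniformly positive. In a coordinate chart they attach a Hermitian matrix $S_K(\mathbf A)$ to each boundary condition (see Section \ref{s:space}). Their main result \cite[Theorems 7.1 and 7.2]{HLWZ} says that if $\xi'=(\omega',\mathbf A')$ tends to $\xi$, with $L^\infty$ convergence of the coefficients, then
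\begin{equation}\label{shift}
\lambda_n(\xi')\longrightarrow\lambda_{n-m}(\xi)\qquad(n\ge1),
\end{equation}
provided that the number $m=n^+(S_K(\mathbf A'))-n^+(S_K(\mathbf A))$ is kept constant. Here $n^+,n^0,n^-$ count positive, zero and negative eigenvalues. Thus $m\le2d$, the singular set is $\{\det B=0\}$, and the equation plays no role.

The same authors identified $m$ with a Maslov index in \cite{HLWZ2}. Index formulas for the extensions of a fixed symmetric operator are given in \cite{BCLS}, and spectral flow formulas for varying domains in \cite{HPW}. Weak convergence of potentials and scalar distributional potentials are studied in \cite{Zh} and \cite{YSZ}. Two special classes of degenerate equations are known to produce jumps of their own. Ren and Zhu \cite{RZ} treated discrete and Atkinson-type problems, under a non-degeneracy assumption when the equation varies. For metric graphs with shrinking edges, spectral convergence under a non-resonance condition was proved in \cite{BLS}. Berkolaiko, Borisov, King and Royer \cite{BBKR} counted the escaping eigenvalues, and found their rates, when the core of a graph with fixed vertex conditions shrinks on a single scale.

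We determine the jumps on the whole class given by Hypothesis 1, with the equation and the boundary condition varying together. Convergence of equations will mean uniform convergence of the primitives of $R,Q,W$. One new integer is needed. Let $\sigma(\xi)$ be the largest dimension of a space of functions with $Wy=0$ on which the quadratic form of the problem is nonpositive (Definition \ref{d:sigma}), and put
\[
s(\xi)=\dim\ker B+\sigma(\xi).
\]
Our results are the following.

\begin{itemize}
\item[1.] \emph{The jump number} (Theorem \ref{t:main}). If $r(\xi')=r(\xi)$, which is automatic near a problem with $r(\xi)=0$, then \eqref{shift} holds with
\begin{equation}\label{m}
m=m(\xi',\xi):=n^+(S_K(\mathbf A'))-n^+(S_K(\mathbf A))+\sigma(\xi)-\sigma(\xi').
\end{equation}
Since $\sigma=0$ when $W>0$ a.e., this contains the theorem of \cite{HLWZ}. In general $m$ admits no bound in terms of $d$.

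\item[2.] \emph{The singular set} (Theorem \ref{t:all} and Corollary \ref{c:sing}). At every problem, including those whose characteristic determinant vanishes identically, we find all limits of the sequence of eigenvalues. In particular,
\[
\liminf_{\xi'\to\xi}\lambda_n(\xi')=\lambda_{n-s(\xi)}(\xi),\qquad
\limsup_{\xi'\to\xi}\lambda_n(\xi')=\lambda_{n+r(\xi)}(\xi),
\]
and all $\lambda_n$ are continuous at $\xi$ if and only if $s(\xi)=0$.

\item[3.] \emph{A fixed equation} (Theorem \ref{t:fixed}). If $W\not\equiv0$, the singular boundary conditions are those that meet an explicit Lagrangian subspace $F_\omega$. It need not be the Dirichlet subspace.

\item[4.] \emph{Completeness of the class} (Theorem \ref{t:normal}). A regular linear Hamiltonian system with nonnegative weight has spectrum bounded from below if and only if a change of variables, independent of $\lambda$, turns it into a system \eqref{eq} satisfying Hypothesis 1. So result 3 applies to every such Hamiltonian system that has a first eigenvalue.
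\end{itemize}
For real systems with $d=1$, result 4 is a form of the description of semibounded canonical systems by Winkler and Woracek \cite{WW}; see also \cite{RS}. We do not study the rates at which eigenvalues escape.

The proof in \cite{HLWZ} deforms the equation into a direct sum of scalar ones. It rests on a lower bound for $\lambda_1$ that is locally uniform in the equation, and this bound is false in our class. We add Lagrange multipliers to the quadratic form instead, so that it becomes affine in the boundary coordinates. The index of the enlarged form is semicontinuous, and it differs from the eigenvalue counting function by a constant that can be computed.

Sections \ref{s:space} and \ref{s:basic} introduce the space of problems and prove the counting formula. Section \ref{s:cont} deals with continuity. Results 1 and 2 are proved in Section \ref{s:sing}, result 3 in Section \ref{s:fixed}, and result 4 in Section \ref{s:ham}.

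\section{Space of Sturm--Liouville problems}\label{s:space}

Let $\Om$ be the convex set of triples satisfying Hypothesis 1, with the metric given by the norm
\[
\|\omega\|_*=\max_{a\le t\le b}\Big|\int_a^t\omega\Big|.
\]
A sequence that converges weakly in $L^1$ converges in this norm. The set $\Omega_+$ of smooth triples with $R,W>0$ on $[a,b]$ is dense in $\Om$, even in the $L^1$ norm.

Let $\cB$ be the compact manifold of self-adjoint boundary conditions. The pairs $(\rho,\eta)$ satisfying $\mathbf A\in\cB$ form a Lagrangian subspace $L_{\mathbf A}$ of $\CC^{4d}$. This means that $\dim L_{\mathbf A}=2d$ and that $\tilde\rho^*\eta-\tilde\eta^*\rho$ vanishes on $L_{\mathbf A}$.

For $K\subset\{1,\dots,2d\}$, let $\Pi$ be the coordinate projection of $\CC^{2d}$ onto $\CC^K$, and put $\Pi'=I-\Pi$. The open sets
\[
\mathcal O_K=\{[S\Pi'-\Pi\,|\,S\Pi+\Pi']:\ S=S^*\}
\]
cover $\cB$, and $S=S(\mathbf A)$ is a coordinate on $\mathcal O_K$; see \cite{Arn} and \cite[Theorem 2.1]{HLWZ}. In this chart, \eqref{bc} reads
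\begin{equation}\label{uv}
Su+v=0,\qquad u=\Pi'\rho+\Pi\eta,\quad v=\Pi'\eta-\Pi\rho .
\end{equation}
Note that $\tilde u^*v-\tilde v^*u=\tilde\rho^*\eta-\tilde\eta^*\rho$. The principal submatrix of $S$ indexed by $K$ is denoted by $S_K$. It satisfies $n^0(S_K)=\dim\ker B$.

As a tool we also use the systems
\begin{equation}\label{eqC}
y'=Cy+Rz,\qquad z'=(Q-\lambda W)y-C^*z,
\end{equation}
where $C\in L^1$ is arbitrary. Their null solutions and eigenvalues are defined as before.

\begin{definition}\label{d:sigma}
An absolutely continuous function $y$ is \emph{admissible} if $y'=Cy+Rz$ for some measurable $z$ with $\int z^*Rz<\infty$. On the space $\cA$ of admissible functions put
\[
\fe[y]=\int_a^b(z^*Rz+y^*Qy).
\]
If there is a vector $\eta$ with $(\rho(y),\eta)\in L_{\mathbf A}$, we say that $y\in\operatorname{dom}\fq$ and put $\fq[y]=\fe[y]-\rho(y)^*\eta$. These values do not depend on the choices of $z$ and $\eta$. We define $\sigma(\xi)$ as the largest dimension of a subspace of
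\[
\{y\in\operatorname{dom}\fq:\ Wy=0\text{ a.e.}\}
\]
on which $\fq\le0$.
\end{definition}

The form $\fq$ vanishes on the $y$-components of null solutions. A null solution with $y\equiv0$ is determined by its vector $\eta\in\ker B$. Hence
\begin{equation}\label{rs}
r(\xi)\le s(\xi).
\end{equation}

We shall use three operations on problems.

\emph{Removing $C$.} Let $G'=CG$ and $G(a)=I$. The functions $G^{-1}y$ and $G^*z$ satisfy \eqref{eq} with the coefficients $(G^{-1}R(G^*)^{-1},G^*QG,G^*WG)$ and a transformed self-adjoint boundary condition. The eigenvalues, $r$ and $\sigma$ are preserved. If $C\to0$ in $L^1$, then $G\to I$ uniformly.

\emph{Changing time.} Let $\phi$ be an increasing bijection of intervals such that $\phi$ and $\phi^{-1}$ are absolutely continuous. Replacing each coefficient $H$ by $\phi'\cdot(H\circ\phi)$ preserves the eigenvalues, $r$ and $\sigma$.

\emph{Inserting an interval.} Cut $[a,b]$ at $t_0\in[a,b]$ and insert an interval of length $\delta$. On it let $C=0$, and let $R,Q,W$ be constant with prescribed integrals $R_0,Q_0,W_0$. Then rescale $[a,b+\delta]$ affinely to $[a,b]$. As $\delta,R_0,Q_0,W_0\to0$, the new coefficients tend to the old ones in $L^1$. Suppose that $(R_0,Q_0,W_0)=(0,\alpha ee^*,\beta ee^*)$ with $e\in\CC^d$. Then admissible functions are constant on the inserted interval, and the effect is to add $\alpha|e^*y(t_0)|^2$ to $\fe[y]$ and $\beta|e^*y(t_0)|^2$ to $\int y^*Wy$.

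\begin{lemma}\label{l:time}
If the matrix functions $H_k$ are bounded in $L^1$, there are uniformly Lipschitz time changes $\phi_k$ of $[a,b]$ such that the functions $\phi_k'\cdot(H_k\circ\phi_k)$ are bounded in $L^\infty$.
\end{lemma}
\begin{proof}
Let $c_k$ be the mean value of $1+|H_k|$, and let $\phi_k$ be the inverse of $t\mapsto a+c_k^{-1}\int_a^t(1+|H_k|)$. Then $\phi_k'\,(1+|H_k\circ\phi_k|)=c_k$ a.e.
\end{proof}

By weak-$*$ compactness, every sequence of problems with $L^1$-bounded coefficients therefore has a subsequence that converges in $\Om\times\cB$ after time changes. So our results also apply to coefficients that concentrate and to intervals that shrink.

\section{Basic properties of eigenvalues}\label{s:basic}

Call a Hermitian form $\fa$ on a Hilbert space $Z$ a \emph{Legendre form} if its operator is the identity plus a compact operator. Its restrictions to closed subspaces are again Legendre forms. Put
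\[
\bar n(\fa)=n^-(\fa)+n^0(\fa).
\]
This finite number is the largest dimension of a subspace on which $\fa\le0$. Both $n^-$ and $\bar n$ are nonincreasing in $\fa$. With respect to the norm, $n^-$ is lower semicontinuous and $\bar n$ is upper semicontinuous. The next lemma belongs to the classical theory of such forms \cite{Hes}; we prove it in the version that we need.

\begin{lemma}\label{l:forms}
Let $\fa$ be a Legendre form and $\fb\ge0$ a compact form.
\begin{itemize}
\item[\rm(i)] If $\fb$ is positive definite on $\ker\fa$, then for small $\delta>0$ the forms $\fa\pm\delta\fb$ are nondegenerate, $n^-(\fa+\delta\fb)=n^-(\fa)$ and $n^-(\fa-\delta\fb)=\bar n(\fa)$.
\item[\rm(ii)] $\bar n(\fa+j\fb)=\bar n(\fa|_{\ker\fb})$ for all large $j$.
\item[\rm(iii)] If $Z_1$ is a closed subspace and $Z_1^{\fa}$ is its $\fa$-orthogonal space, then
\[
\bar n(\fa)=n^-(\fa|_{Z_1})+\bar n(\fa|_{Z_1^{\fa}}).
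\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $Z^-\oplus Z^0\oplus Z^+$ be the spectral decomposition for $\fa$. The form $\fa-\delta\fb$ is negative on the nonzero vectors of $Z^-\oplus Z^0$, and $\fa+\delta\fb$ is positive on those of $Z^0\oplus Z^+$. So $n^-(\fa-\delta\fb)\ge\bar n(\fa)$ and $\bar n(\fa+\delta\fb)\le n^-(\fa)$. Semicontinuity gives the claim.

(ii) The integers $\bar n(\fa+j\fb)$ decrease to some $n\ge\bar n(\fa|_{\ker\fb})$. Choose isometries $T_j:\CC^n\to Z$ with $\fa+j\fb\le0$ on their ranges, and let $T$ be a weak limit of a subsequence. Write $\fa=\|\cdot\|^2+\mathfrak k$. Compactness gives $\fb[Tc]=0$ and $\mathfrak k[Tc]\le-|c|^2$, while $\|Tc\|\le|c|$. Thus $T$ is injective, its range lies in $\ker\fb$, and $\fa\le0$ on that range.

(iii) Write $Z_1=Z_2\oplus Z_3$ with $Z_3=\ker(\fa|_{Z_1})$. The operator of $\fa|_{Z_2}$ is invertible. Hence $Z=Z_2\dotplus Z_2^{\fa}$ and
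\[
\bar n(\fa)=n^-(\fa|_{Z_1})+\bar n(\fa|_{Z_2^{\fa}}).
\]
We have $Z_3\subset Z_1^{\fa}=Z_2^{\fa}\cap Z_3^{\fa}$. Let $\fa\le0$ on a subspace $E\subset Z_2^{\fa}$. Then $\fa\le0$ on $E'=(E\cap Z_3^{\fa})+Z_3\subset Z_1^{\fa}$. By the Cauchy--Schwarz inequality, $E\cap Z_3$ is $\fa$-orthogonal to $E$. So $E\cap Z_3^{\fa}$ has codimension at most $\dim Z_3-\dim(E\cap Z_3)$ in $E$, and $\dim E'\ge\dim E$. Therefore $\bar n(\fa|_{Z_2^{\fa}})=\bar n(\fa|_{Z_1^{\fa}})$.
\end{proof}

Consider \eqref{eqC} with $\mathbf A\in\mathcal O_K$. We work in the Hilbert space
\[
\cX=\CC^d\oplus L^2([a,b],\CC^d)\oplus\CC^K,
\]
which does not depend on the coefficients. For $x=(c,f,p)\in\cX$, let $y_x$ solve $y'=Cy+R^{1/2}f$ with $y(a)=c$. Put $\rho_x=\rho(y_x)$, $u_x=\Pi'\rho_x+p$, and
\begin{align*}
\ft[x]&=\int_a^b(|f|^2+y_x^*Qy_x)+u_x^*Su_x-2\re p^*\rho_x,\\
\fw[x]&=\int_a^by_x^*Wy_x,\qquad \ft_\lambda=\ft-\lambda\fw .
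\end{align*}
Sesquilinear forms are linear in their first argument. By the Arzel\`a--Ascoli theorem, $x\mapsto y_x$ is compact into the continuous functions. So $\ft$ is a Legendre form and $\fw$ is compact. Since $|R_1^{1/2}-R_2^{1/2}|\le|R_1-R_2|^{1/2}$ in operator norm, both forms depend continuously in norm on $S$ and on $(R,Q,W,C)\in L^1$.

The subspace $\{(0,f,0):Rf=0\}$ splits off as an orthogonal summand on which $\ft=\|f\|^2$ and $\fw=0$. It does not affect $n^-$ or $n^0$. The map $x\mapsto(y_x,p)$ identifies its complement with $\cA\times\CC^K$, and there the integral in $\ft$ is $\fe[y_x]$. We use whichever of these two descriptions is convenient.

\begin{lemma}\label{l:ker}
For real $\lambda$, the map $(y,z)\mapsto(y(a),R^{1/2}z,\Pi\eta)$ is an isomorphism of $E_\lambda$ onto $\ker\ft_\lambda$. It maps the null solutions onto $\cN:=\ker\ft\cap\ker\fw$. The map $x\mapsto u_x$ is injective on $\ker\ft_\lambda$.
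\end{lemma}
\begin{proof}
Let $x=(c,f,p)$ and $\tilde x=(\tilde c,\tilde f,\tilde p)$. Let $z$ be absolutely continuous with boundary vector $\eta$, and put $\psi=z'-(Q-\lambda W)y_x+C^*z$. Integrating $(y_{\tilde x}^*z)'$ gives
\begin{equation}\label{green}
\begin{split}
\ft_\lambda(x,\tilde x)={}&\int_a^b\big(\tilde f^*(f-R^{1/2}z)-y_{\tilde x}^*\psi\big)\\
&+\rho_{\tilde x}^*(\eta-p+\Pi'Su_x)+\tilde p^*(Su_x-\rho_x).
\end{split}
\end{equation}
By \eqref{uv}, the two equations
\begin{equation}\label{two}
\eta=p-\Pi'Su_x,\qquad \Pi Su_x=\Pi\rho_x
\end{equation}
hold if and only if $p=\Pi\eta$ and $(\rho_x,\eta)\in L_{\mathbf A}$. So $E_\lambda$ is mapped into $\ker\ft_\lambda$.

Conversely, let $x\in\ker\ft_\lambda$. Choose $z$ with $\psi=0$ and with $z(b)$ equal to the last $d$ components of $p-\Pi'Su_x$. The term with $\rho_{\tilde x}$ in \eqref{green} then involves only $\tilde c$. As $\tilde c,\tilde f,\tilde p$ are arbitrary, we obtain $f=R^{1/2}z$ and \eqref{two}. Thus $(y_x,z)\in E_\lambda$.

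Finally, if a solution in $E_\lambda$ has $u=0$, then $v=0$ by \eqref{uv}, and the solution vanishes. This proves both injectivity statements.
\end{proof}

Let $N_\xi(\lambda)$ be the number of eigenvalues in $(-\infty,\lambda]$, and put $\iota(\xi)=\bar n(\ft|_{\ker\fw})$.

\begin{proposition}\label{p:count}
The eigenvalues are real. For every $\lambda\in\RR$,
\begin{equation}\label{count}
\bar n(\ft_\lambda)=\iota(\xi)+N_\xi(\lambda),\qquad
\iota(\xi)=\sigma(\xi)+\sharp K-n^+(S_K).
\end{equation}
In particular, $N_\xi(\lambda)$ and $\sigma(\xi)$ are finite, and $m(\xi',\xi)=\iota(\xi)-\iota(\xi')$.
\end{proposition}
\begin{proof}
For a solution in $E_\lambda$, integration by parts gives $\fq[y]=\lambda\int y^*Wy$. So it is a null solution if $\lambda\notin\RR$.

On $\cN^\perp$, the form $\fw$ is positive definite on the kernel of each $\ft_\lambda$. By Lemma \ref{l:forms}(i), the eigenvalues have no finite accumulation point, and $\lambda\mapsto\bar n(\ft_\lambda)$ is a right-continuous step function whose jumps are the multiplicities. By Lemma \ref{l:forms}(ii), it equals $\iota(\xi)$ near $-\infty$. This proves the first formula.

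For the second, apply Lemma \ref{l:forms}(iii) in $\{(y,p)\in\cA\times\CC^K:Wy=0\}$ with $Z_1=\{0\}\times\CC^K$. The form $\ft|_{Z_1}$ has matrix $S_K$. The space $Z_1^{\ft}$ is given by the second equation in \eqref{two}. On it define $\eta$ by the first equation. Then $(\rho(y),\eta)\in L_{\mathbf A}$ and $u^*Su=p^*\rho-\rho^*\Pi'\eta$, so that
\[
\ft[(y,p)]=\fe[y]-\rho^*\eta=\fq[y].
\]
The map $(y,p)\mapsto y$ sends $Z_1^{\ft}$ onto $\{y\in\operatorname{dom}\fq:Wy=0\}$ with kernel $\{0\}\times\ker S_K$. Hence $\iota=n^-(S_K)+n^0(S_K)+\sigma$.
\end{proof}

\section{Continuity of the $n$-th eigenvalue}\label{s:cont}

The following theorem extends \cite[Theorem 6.1]{HLWZ}.

\begin{theorem}\label{t:layer}
Each $\lambda_n$ is continuous on every subset of $\Om\times\cB$ on which $\dim\ker B$, $\sigma$ and $r$ are constant.
\end{theorem}

The forms $\ft_\lambda$ are not norm continuous with respect to $\|\cdot\|_*$. We get around this by using the differential equation and the convexity of $\Om$. Throughout this section a fixed term $C$, as in \eqref{eqC}, may be present.

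\begin{lemma}\label{l:ode}
For fixed $\lambda\in\RR$, the fundamental matrix depends continuously on $\omega\in\Om$, uniformly on $[a,b]$. Consequently $\{\xi:E_\lambda=\{0\}\}$ is open.
\end{lemma}
\begin{proof}
Let $\omega_k\to\omega$. Since $R_k\ge0$ and $\int_a^bR_k$ converges, the $R_k$ are bounded in $L^1$. The functions
\[
V_k(t)=\int_a^t\big(Q_k-Q-\lambda(W_k-W)\big)
\]
tend to zero uniformly. Let $M$ be the coefficient matrix of the limit system, and $M_k$ that of the $k$-th system in the variables $(y,z-V_ky)$. Then
\[
M_k-M=\begin{pmatrix}R_kV_k&R_k-R\\-V_kR_kV_k-V_kC-C^*V_k&-V_kR_k\end{pmatrix}.
\]
So $M_k$ is bounded in $L^1$, and $D_k(t)=\int_a^t(M_k-M)\to0$ uniformly. By Gronwall's inequality, the fundamental matrices $X_k$ of $M_k$ with $X_k(a)=I$ are uniformly bounded, and $X_k'$ is bounded in $L^1$. If $X$ is the corresponding matrix for $M$, then
\[
X_k(t)-X(t)=\int_a^tM(X_k-X)+D_k(t)X_k(t)-\int_a^tD_kX_k' .
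\]
A second use of Gronwall's inequality gives $X_k\to X$ uniformly. The first claim follows because $V_k\to0$. The second holds because $E_\lambda=\{0\}$ means that the characteristic determinant is nonzero.
\end{proof}

\begin{proposition}\label{p:ineq}
Let $\xi_k\to\xi$ in $\Om\times\mathcal O_K$, and suppose that $\lambda\in\RR$ is not an eigenvalue of $\xi$. Then for all large $k$,
\begin{equation}\label{ineq}
m(\xi_k,\xi)-r(\xi)+r(\xi_k)\le N_{\xi_k}(\lambda)-N_\xi(\lambda)\le m(\xi_k,\xi).
\end{equation}
\end{proposition}
\begin{proof}
Write $\xi=(\omega,S)$ and $\xi_k=(\omega_k,S^{(k)})$, and indicate the problem as an argument of $\ft_\lambda$. Replacing $S$ by $S\pm\delta I$ adds $\pm\delta|u_x|^2$ to the form. By Lemmas \ref{l:ker} and \ref{l:forms}(i), we can fix $\delta>0$ so that $\ft_\lambda(\omega,S+\delta I)$ and $\ft_\lambda(\omega,S-\delta I)$ are nondegenerate, with negative indices $n^-(\ft_\lambda(\xi))$ and $\bar n(\ft_\lambda(\xi))$ respectively.

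For large $k$, the straight segment from $(\omega,S\pm\delta I)$ to $(\omega_k,S^{(k)}\pm\delta I)$ lies in the open set of Lemma \ref{l:ode}, because balls are convex. Each segment is a continuous path in $L^1$. Along it the forms are therefore norm continuous and nondegenerate, and their index is constant. By monotonicity,
\begin{align*}
n^-(\ft_\lambda(\xi_k))&\ge n^-(\ft_\lambda(\omega_k,S^{(k)}+\delta I))=n^-(\ft_\lambda(\xi)),\\
\bar n(\ft_\lambda(\xi_k))&\le \bar n(\ft_\lambda(\omega_k,S^{(k)}-\delta I))=\bar n(\ft_\lambda(\xi)).
\end{align*}
Now use \eqref{count}, together with $n^0(\ft_\lambda(\xi))=r(\xi)$ and $n^0(\ft_\lambda(\xi_k))\ge r(\xi_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:layer}]
Where $n^0(S_K)$ is constant, $n^+(S_K)$ is locally constant. So for a convergent sequence in the given subset, \eqref{ineq} yields $N_{\xi_k}(\lambda)=N_\xi(\lambda)$ for each non-eigenvalue $\lambda$ and large $k$. This implies $\lambda_n(\xi_k)\to\lambda_n(\xi)$.
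\end{proof}

\section{Singularity of the $n$-th eigenvalue}\label{s:sing}

In this section $\xi\in\Om\times\mathcal O_K$ is arbitrary, and $r,\sigma,s$ denote its invariants.

\begin{theorem}\label{t:main}
For all $\xi'$ near $\xi$ we have $0\le m(\xi',\xi)\le s$ and $r(\xi')\le r$. Let $\xi_k\to\xi$, and suppose that $m(\xi_k,\xi)=m$ and $r(\xi_k)=r'$ for all $k$.
\begin{itemize}
\item[\rm(i)] If $r'=r$, and in particular if $r=0$, then
\[
\lim_{k\to\infty}\lambda_n(\xi_k)=
\begin{cases}-\infty,&1\le n\le m,\\ \lambda_{n-m}(\xi),&n>m.\end{cases}
\]
\item[\rm(ii)] In all cases, for every $n\ge1$,
\[
\lambda_{n-m}(\xi)\le\liminf_{k\to\infty}\lambda_n(\xi_k)\le\limsup_{k\to\infty}\lambda_n(\xi_k)\le\lambda_{n-m+r-r'}(\xi).
\]
\end{itemize}
\end{theorem}

By the first assertion, every sequence tending to $\xi$ splits, apart from finitely many terms, into finitely many subsequences of this kind.

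\begin{proof}
Along any sequence tending to $\xi$, \eqref{ineq} gives $r(\xi_k)\le r$ for large $k$. With $\lambda<\lambda_1(\xi)$ it also gives $m(\xi_k,\xi)\ge0$. Under a small perturbation, $n^+(S_K)$ increases by at most $n^0(S_K)$. Hence $m(\xi',\xi)\le s$ near $\xi$.

Suppose that $\lambda\in\RR$ is not an eigenvalue of $\xi$. If $\lambda<\lambda_{n-m}(\xi)$, then $N_\xi(\lambda)\le n-m-1$. By \eqref{ineq}, $N_{\xi_k}(\lambda)\le n-1$ for large $k$, that is, $\lambda_n(\xi_k)>\lambda$. If $\lambda>\lambda_{n-m+r-r'}(\xi)$, then $N_\xi(\lambda)\ge n-m+r-r'$. So $N_{\xi_k}(\lambda)\ge n$ for large $k$, that is, $\lambda_n(\xi_k)\le\lambda$. This proves (ii), which contains (i).
\end{proof}

\begin{example}
If $R,W>0$ a.e., then $\sigma=r=0$. So the formula of \cite{HLWZ} remains valid for integrable $P^{-1},Q,W$ with convergence in $\|\cdot\|_*$. The same is true for equations of any even order,
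\[
\sum_{j=0}^l(-1)^j(P_jg^{(j)})^{(j)}=\lambda W_0g,
\]
where $P_l,W_0>0$ a.e., and $P_l^{-1},P_{l-1},\dots,P_0,W_0$ are Hermitian and integrable. In terms of quasi-derivatives, such an equation is \eqref{eqC} with $y=(g,\dots,g^{(l-1)})$, a fixed block shift $C$, and
\[
R=\diag(0,\dots,0,P_l^{-1}),\quad Q=\diag(P_0,\dots,P_{l-1}),\quad W=\diag(W_0,0,\dots,0).
\]
Again $\sigma=r=0$, and the proof of Theorem \ref{t:main} allows a fixed $C$.
\end{example}

\begin{example}
Let $d=1$. On $[0,2]$ take Neumann conditions and
\[
R=1,\qquad Q=-c\,1_{[1,2]},\qquad W=1_{[0,1]}+\ve1_{[1,2]}.
\]
At $\ve=0$ we have $r=0$ and $\sigma=\sharp\{j\ge0:(j+\frac12)^2\pi^2\le c\}$. So exactly $\sigma$ eigenvalues tend to $-\infty$ as $\ve\to0^+$. This number is unbounded in $c$, although $B=I$.
\end{example}

\begin{example}
The Laplacian on a metric graph with edge lengths $l_1,\dots,l_d$ is \eqref{eq} on $[0,1]$ with $R=W=\diag(l_1,\dots,l_d)$ and $Q=0$. Let some lengths tend to zero at arbitrary rates, while the other lengths and the vertex conditions converge. In the limit, the admissible functions with $Wy=0$ are constant on the collapsed edges and zero on the others. So $\sigma$ is an inertia index of a finite matrix, of the same kind as the matrix $\Theta_1$ in \cite{BBKR}. If the limit has $r=0$, the number of escaping eigenvalues is $\sigma$ plus the increase of $n^+(S_K)$.
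\end{example}

We now show that Theorem \ref{t:main} is sharp at every problem. Let $\mathcal S$ be the set of nondecreasing sequences $(\ell_n)_{n\in\mathbb Z}$ in $[-\infty,+\infty]$ with $\ell_n=-\infty$ for $n\le0$. Give it the metrizable topology of pointwise convergence. Put $\Lambda(\xi)=(\lambda_n(\xi))\in\mathcal S$. For $\Lambda=(\lambda_n)\in\mathcal S$, put
\[
\cL_{m,r}(\Lambda)=\{\ell\in\mathcal S:\ \lambda_{n-m}\le\ell_n\le\lambda_{n-m+r}\text{ for all }n\}.
\]

\begin{theorem}\label{t:all}
The set of limits of $\Lambda(\xi_k)$, over all sequences $\xi_k\to\xi$ in $\Om\times\cB$, is
\[
\bigcup_{m=0}^{s}\cL_{m,r}(\Lambda(\xi)).
\]
Over all sequences $\xi_k\to\xi$ in $\Omega_+\times\cB$, it is $\bigcup_{m=\sigma}^{s}\cL_{m,r}(\Lambda(\xi))$.
\end{theorem}

In view of \eqref{rs}, this has the following consequence.

\begin{corollary}\label{c:sing}
The smallest and largest limits of $\lambda_n$ at $\xi$ are $\lambda_{n-s}(\xi)$ and $\lambda_{n+r}(\xi)$. Thus $\lambda_n$ is continuous at $\xi$ if and only if these two values agree. All $\lambda_n$ are continuous at $\xi$ if and only if $\det B\ne0$ and $\sigma=0$.
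\end{corollary}

We prove Theorem \ref{t:all} by composing the elementary perturbations of the next three lemmas. Say that $\ell$ is a \emph{limit of type $(r',\sigma')$} at $\xi$ if there are $\xi_k\to\xi$ with $r(\xi_k)=r'$, $\sigma(\xi_k)=\sigma'$ and $\Lambda(\xi_k)\to\ell$. By a diagonal argument, the limits of a given type form a closed set. We abbreviate $\lambda_n=\lambda_n(\xi)$ and $\Lambda=\Lambda(\xi)$.

The first perturbation moves a singularity from the boundary condition into the equation.

\begin{lemma}\label{l:G}
If $\sigma<s$, there are problems $\xi'$ arbitrarily close to $\xi$ with the same eigenvalues, the same $r$ and $s$, and $\sigma(\xi')=\sigma+1$.
\end{lemma}
\begin{proof}
Since $S_K$ is singular, some coordinate vector $e_i$ with $i\in K$ is not in $\ran S_K$. For small $\ve>0$, adding $\ve e_ie_i^*$ to $S_K$ lowers $n^0$ by one and raises $n^+$ by one.

The index $i$ corresponds to an endpoint of $[a,b]$ and a coordinate vector $e\in\CC^d$. At that endpoint insert an interval of length $\ve$ with $(R_0,Q_0,W_0)=(\ve ee^*,0,0)$. Every solution extends to the new interval. Its vector $\eta$ is unchanged, and $\rho$ becomes $\rho+\ve e_ie_i^*\eta$. So $u$ is unchanged and $v$ becomes $v-\ve e_ie_i^*u$.

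Let $\xi'$ be the new equation with boundary coordinate $S+\ve e_ie_i^*$. It has the same eigenvalues and the same $r$ as $\xi$. By \eqref{ineq}, $m(\xi',\xi)=0$ for small $\ve$. By \eqref{m}, $\sigma(\xi')=\sigma+1$, and then $s(\xi')=s$.
\end{proof}

\begin{lemma}\label{l:E}
Suppose that $\sigma>0$ and that every null solution has $y\equiv0$. Then $(\lambda_{n-1})_n$, the only element of $\cL_{1,0}(\Lambda)$, is a limit of type $(r,\sigma-1)$.
\end{lemma}
\begin{proof}
Put $\fb[x]=\int|y_x|^2$. On $\ker\fb$ we have $\ft=\|f\|^2+p^*Sp$. By Lemma \ref{l:forms}(ii), $\bar n(\ft+j\fb)=\sharp K-n^+(S_K)$ for some $j$. By equicontinuity, the Riemann sums of $\fb$ converge to it in norm. So there is a finite sum
\[
\fb'[x]=\sum_i|h_i^*y_x(t_i)|^2,\qquad h_i\in\CC^d,
\]
with $\bar n(\ft+j\fb')\le\sharp K-n^+(S_K)$. The same bound holds for $\bar n(\ft|_{\ker\fw\cap\ker\fb'})$. By \eqref{count}, adding $\ve\fb'$ to $\fw$ by insertions therefore reduces $\sigma$ to zero.

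Add the terms of $\ve\fb'$ one at a time. Each imposes one linear constraint in Definition \ref{d:sigma}, so it lowers $\sigma$ by zero or one, independently of $\ve>0$. Stop at the first drop. The space $\ker\ft\cap\ker\fw$ is unchanged, because its elements have $y\equiv0$. Now let $\ve$ and the inserted lengths tend to zero, and apply Theorem \ref{t:main}(i) with $m=1$.
\end{proof}

The third perturbation couples one null solution to finitely many eigenfunctions.

\begin{lemma}\label{l:DU}
\begin{itemize}
\item[\rm(i)] If some null solution has $y\not\equiv0$, then every $\ell\in\cL_{1,1}(\Lambda)$ is a limit of type $(r-1,\sigma-1)$.
\item[\rm(ii)] If $r>0$, then every $\ell\in\cL_{0,1}(\Lambda)$ is a limit of type $(r-1,\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: a rational function.} It suffices to treat a dense set of sequences $\ell$. So assume that $\ell_n=\lambda_n$ outside a finite set $\mathcal I$. For $n\in\mathcal I$, assume that $\lambda_{n-1}<\ell_n<\lambda_n$ in case (i), and that $\lambda_n<\ell_n<\lambda_{n+1}$ in case (ii).

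In case (i), put
\[
\chi(\lambda)=(\ell_*-\lambda)\prod_{n\in\mathcal I,\ \lambda_n<\infty}\frac{\ell_n-\lambda}{\lambda_n-\lambda}.
\]
Here $\ell_*=\ell_n$ if some $n\in\mathcal I$ has $\lambda_n=+\infty$; there is at most one such $n$. Otherwise $\ell_*$ is an auxiliary number larger than all the poles. In case (ii), put
\[
\chi(\lambda)=-\prod_{n\in\mathcal I}\frac{\ell_n-\lambda}{\lambda_n-\lambda}.
\]
In both cases the poles $\mu_j$ are simple and are eigenvalues of $\xi$, and $\chi<0$ immediately to the left of each pole. Therefore
\begin{equation}\label{chi}
\chi(\lambda)=\alpha-\beta\lambda-\sum_j\frac{c_j^2}{\mu_j-\lambda},\qquad c_j>0,
\end{equation}
with $\beta=1$ in case (i), and $(\alpha,\beta)=(-1,0)$ in case (ii).

Choose $x_j\in\ker\ft_{\mu_j}\cap\cN^\perp$ with $\fw[x_j]=1$. These vectors are $\fw$-orthogonal, since the $\mu_j$ are distinct. Put $g=\sum_jc_jy_{x_j}$.

\emph{Step 2: the perturbation.} Choose a linear functional $\kappa$ that does not vanish identically on $\cN$. In case (i) take it of the form $\kappa(x)=e^*y_x(t_0)$. In case (ii) take $\kappa(x)=e^*u_x$ with $e\in\CC^{2d}$, as Lemma \ref{l:ker} permits. Fix $x_0\in\cN$ with $\kappa(x_0)=1$.

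There are continuous functions $\gamma_1,\gamma_2:[a,b]\to\CC^d$ such that
\[
\gamma_1(t)^*y(t)+\gamma_2(t)^*z(t)=\kappa(x)\qquad(a\le t\le b)
\]
for every null solution $(y,z)$ and its image $x\in\cN$. Indeed, extend $\kappa$ linearly from the null solutions to all solutions of \eqref{eq} with $\lambda=0$, and express it through their values at $t$. Consider \eqref{eqC} with the coefficients $R$, $W$ and
\[
C_\ve=\ve\gamma_2g^*W,\qquad Q_\ve=Q-\ve(Wg\gamma_1^*+\gamma_1g^*W).
\]
Denote the objects attached to it by $y_x^\ve$, $\ft^\ve_\lambda$ and $\kappa^\ve$.

If $Wy=0$, then $C_\ve y=0$ and $y^*Q_\ve y=y^*Qy$. Hence the space $\ker\fw$ does not depend on $\ve$, and neither do $y_x^\ve$, $\kappa^\ve(x)$ and $\ft^\ve[x]$ for $x$ in that space. A null solution of $\xi$ satisfies the first perturbed equation and the boundary condition. It satisfies the second perturbed equation with the error $\psi=\ve\kappa(x)Wg$. So \eqref{green} gives
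\begin{equation}\label{couple}
\ft_\lambda^\ve(x,\tilde x)=-\ve\kappa(x)\int_a^b(y^\ve_{\tilde x})^*Wg\qquad(x\in\cN,\ \tilde x\in\cX).
\end{equation}

We make one more change, so that the form becomes
\[
\fa^\ve_\lambda[x]=\ft_\lambda^\ve[x]+\ve^2(\alpha-\beta\lambda)|\kappa^\ve(x)|^2 .
\]
In case (i) this is done by inserting an interval of length $\ve$ at $t_0$. In case (ii) we replace $S$ by $S-\ve^2ee^*$. Let $\iota_\ve,\sigma_\ve,r_\ve,N_\ve$ refer to the resulting problem.

In case (i), the new space $\ker\fw$ is the intersection of the old one with $\ker\kappa$. This is a complement of $\CC x_0$, and $x_0\in\ker\ft$. So $\iota_\ve=\iota(\xi)-1$ and $\sigma_\ve=\sigma-1$. In case (ii), both $\ft|_{\ker\fw}$ and $S_K$ receive a small nonpositive perturbation. By monotonicity and semicontinuity, $\iota$ and $n^+(S_K)$ are unchanged. So $\iota_\ve=\iota(\xi)$ and $\sigma_\ve=\sigma$.

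\emph{Step 3: the limit.} Let $\lambda$ be real and neither an eigenvalue of $\xi$ nor a zero of $\chi$. By \eqref{couple}, the space $\cN\cap\ker\kappa$ lies in the kernel of $\fa^\ve_\mu$ for every $\mu$. On the complement $\CC x_0\oplus\cN^\perp$, write vectors as $\ve^{-1}\theta x_0+x$. By \eqref{couple} and $Wy_{x_0}=0$, the form $\fa^\ve_\lambda$ in the variables $(\theta,x)$ converges in norm, as $\ve\to0$, to
\[
\ft_\lambda[x]-2\re\Big(\theta\int_a^by_x^*Wg\Big)+(\alpha-\beta\lambda)|\theta|^2 .
\]
Since $\ft_\lambda(x_j,\cdot)=(\mu_j-\lambda)\fw(x_j,\cdot)$, formula \eqref{chi} shows that this equals
\[
\ft_\lambda\Big[x-\theta\sum_j\frac{c_jx_j}{\mu_j-\lambda}\Big]+\chi(\lambda)|\theta|^2 .
\]
The limit form is nondegenerate. For small $\ve$ we conclude that $r_\ve=r-1$ and
\[
\bar n(\fa_\lambda^\ve)=\bar n(\ft_\lambda)-1+1_{\{\chi<0\}}(\lambda).
\]
By \eqref{count}, at the point $\lambda$ we thus have
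\[
N_\ve=N_\xi+1_{\{\chi<0\}}\ \text{ in case (i)},\qquad
N_\ve=N_\xi-1_{\{\chi>0\}}\ \text{ in case (ii)}.
\]
Off a discrete set, the right-hand sides are the counting function of $\ell$, with one extra point at $\ell_*$ if $\ell_*$ is auxiliary. Removing $C_\ve$ as in Section \ref{s:space} gives problems in $\Om\times\cB$ that tend to $\xi$. If $\ell_*$ is auxiliary, we finally let $\ell_*\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
By Theorem \ref{t:main}, every limit lies in the first union. On $\Omega_+\times\cB$ we have $\sigma(\xi')=0$, so $m(\xi',\xi)\ge\sigma$ near $\xi$. Limits from this set therefore lie in the second union.

Conversely, let $0\le m\le s$ and $\ell\in\cL_{m,r}(\Lambda)$. If $m>\sigma$, then $m-\sigma$ applications of Lemma \ref{l:G} and a diagonal argument reduce the claim to the case $m=\sigma$. It remains to prove the following statement for all problems: \emph{if $m\le\sigma$, then $\ell$ is a limit, and if $m=\sigma$, it is a limit from $\Omega_+\times\cB$.} We use induction on $m+r$.

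If $m=r=0$, then $\ell=\Lambda$ and the constant sequence will do. If also $\sigma=0$, approximate $\omega$ from $\Omega_+$ with $\mathbf A$ fixed and apply Theorem \ref{t:layer}.

Let $m+r>0$. If $m=0$, put $(m_1,r_1)=(0,1)$. If $m>0$, put $(m_1,r_1)=(1,1)$ when some null solution has $y\not\equiv0$, and $(m_1,r_1)=(1,0)$ otherwise. Set $m_2=m-m_1$, $r_2=r-r_1$ and
\[
\lambda_n'=\max\{\lambda_{n-m_1},\ \ell_{n+m_2-r_2}\}.
\]
We have $\ell_{m_2-r_2}=-\infty$. This is clear if $m=0$, and otherwise $\ell_{m_2-r_2}\le\ell_{m-r}\le\lambda_0$. So $\Lambda'=(\lambda_n')$ lies in $\mathcal S$. The inequalities for $\ell$ give
\[
\Lambda'\in\cL_{m_1,r_1}(\Lambda),\qquad \ell\in\cL_{m_2,r_2}(\Lambda').
\]
By Lemma \ref{l:E} or Lemma \ref{l:DU}, there are $\xi_k\to\xi$ with $r(\xi_k)=r_2$, $\sigma(\xi_k)=\sigma-m_1$ and $\Lambda(\xi_k)\to\Lambda'$. Let $\ell^k_n$ be the median of $\lambda_{n-m_2}(\xi_k)$, $\ell_n$ and $\lambda_{n-m_2+r_2}(\xi_k)$. Then $\ell^k\in\cL_{m_2,r_2}(\Lambda(\xi_k))$ and $\ell^k\to\ell$. Since $\sigma(\xi_k)-m_2=\sigma-m$, the induction hypothesis applies to $\ell^k$ at $\xi_k$. A diagonal argument finishes the proof.
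\end{proof}

\begin{remark}
The approximating coefficients above are Hermitian. If the coefficients and the boundary condition of $\xi$ are real, all choices can be made real. So Theorem \ref{t:all} also holds in the space of real problems.
\end{remark}

\section{Singular boundary conditions of a fixed equation}\label{s:fixed}

When only the boundary condition varies, the terms of \eqref{m} combine into the inertia of one form on a space of dimension at most $2d$. Fix $\omega\in\Om$, put $\cA_0=\{y\in\cA:Wy=0\}$, and define
\[
F_\omega=\{(\rho(y),\eta):\ y\in\cA_0,\ \eta\in\CC^{2d},\ \fe(y,\tilde y)=\rho(\tilde y)^*\eta\ \text{ for all }\tilde y\in\cA_0\}.
\]
This subspace is Lagrangian. Indeed, $\tilde\rho^*\eta=\tilde\eta^*\rho$ on it, because $\fe$ is Hermitian. Let $V=\rho(\ker\fe|_{\cA_0})$. By the Fredholm alternative, the vectors $\eta$ that occur in $F_\omega$ form $V^\perp$. The elements with $\eta=0$ form $V\times\{0\}$. So $\dim F_\omega=2d$.

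Describe $F_\omega$ in the coordinates $(u,v)$ of \eqref{uv}, and let $D$ be its projection to the $u$-space. For $\mathbf A\in\mathcal O_K$, the formula
\[
\Theta_{\mathbf A}[u]=u^*(S(\mathbf A)u+v),\qquad (u,v)\in F_\omega,
\]
defines a Hermitian form on $D$, since $F_\omega$ is Lagrangian.

\begin{theorem}\label{t:fixed}
Let $\omega\in\Om$ and $\mathbf A,\mathbf A'\in\mathcal O_K$.
\begin{itemize}
\item[\rm(i)] We have $n^0(\Theta_{\mathbf A})=\dim(L_{\mathbf A}\cap F_\omega)$ and
\[
m\big((\omega,\mathbf A'),(\omega,\mathbf A)\big)=n^+(\Theta_{\mathbf A'})-n^+(\Theta_{\mathbf A}).
\]
\item[\rm(ii)] If $L_{\mathbf A}\cap F_\omega=\{0\}$, then every $\lambda_n(\omega,\cdot)$ is continuous at $\mathbf A$. If $L_{\mathbf A}\cap F_\omega\ne\{0\}$ and $W$ is not zero a.e., then $\lambda_1(\omega,\cdot)$ is unbounded from below in every neighborhood of $\mathbf A$.
\end{itemize}
\end{theorem}
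\begin{proof}
(i) The space $F_\omega$ contains all $(0,v)$ with $v\perp D$. Hence $u\in\ker\Theta_{\mathbf A}$ if and only if $(u,-Su)\in F_\omega$. This gives the first formula.

Apply Lemma \ref{l:forms}(iii) to $\ft$ on $\cA_0\times\CC^K$, this time with $Z_1=\{x:u_x=0\}$. Neither $\ft|_{Z_1}$ nor the finite-dimensional space $Z_1^{\ft}$ depends on $S$. A pair $x=(y,p)$ lies in $Z_1^{\ft}$ exactly when $\fe(y,\tilde y)=\rho(\tilde y)^*p$ for all $\tilde y\in\cA_0$ with $\Pi'\rho(\tilde y)=0$. Equivalently, there is a vector $\eta$ with $\Pi\eta=p$ such that $\fe(y,\tilde y)=\rho(\tilde y)^*\eta$ for all $\tilde y\in\cA_0$. So $x\mapsto u_x$ maps $Z_1^{\ft}$ onto $D$, and on $Z_1^{\ft}$,
\[
\ft[x]=\rho_x^*\eta+u_x^*Su_x-2\re p^*\rho_x=\Theta_{\mathbf A}[u_x].
\]
It follows that
\[
\iota(\omega,\mathbf A)=n^-(\ft|_{Z_1})+\dim Z_1^{\ft}-n^+(\Theta_{\mathbf A}).
\]
Proposition \ref{p:count} now gives the second formula.

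(ii) The boundary values of null solutions lie in $L_{\mathbf A}\cap F_\omega$. If this space is trivial, then $r=0$ and $\Theta_{\mathbf A}$ is nondegenerate. So $m=0$ near $\mathbf A$, and Theorem \ref{t:main} gives continuity.

Suppose that the space is nontrivial. If $r=0$, the boundary conditions $S+\ve I$ with small $\ve>0$ have $m=n^0(\Theta_{\mathbf A})>0$. Along them $\lambda_1\to-\infty$.

If $r>0$, fix any $\lambda\in\RR$. Take a nonzero null solution and add $\ve$ times a solution of \eqref{eq} with $Wy\ne0$. Such a solution exists, because the values $y(t)$ of solutions span $\CC^d$ for each $t$. Let $(u_\ve,v_\ve)$ be the boundary coordinates of the sum. Then $u_0\neq0$, $Su_\ve+v_\ve=O(\ve)$, and $u_\ve^*v_\ve$ is real by Green's identity. Hence there is a Hermitian matrix $S'=O(\ve)$ with $S'u_\ve=-(Su_\ve+v_\ve)$. The boundary condition $S+S'$ has $\lambda$ as an eigenvalue. As $\lambda$ is arbitrary, the claim follows.
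\end{proof}

\begin{remark}
If every $y\in\cA_0$ vanishes at both endpoints, then $F_\omega$ is the Dirichlet subspace and $\Theta_{\mathbf A}=S_K(\mathbf A)$, as in \cite{HLWZ}. Otherwise the singular set can move. Take $d=1$, $R=1$, $Q=0$ and $W=1_{[0,1]}$ on $[0,2]$. Then $F_\omega$ is given by $y(0)=0$, $y(2)=z(2)$. For Rellich's conditions $y(0)=0$, $y(2)=\kappa z(2)$ we find $\Theta=\diag(0,\kappa-1)$. The jump occurs as $\kappa\to1^+$, and there is none at $\kappa=0$.
\end{remark}

\section{Hamiltonian systems with spectrum bounded from below}\label{s:ham}

Consider a general regular linear Hamiltonian system
\begin{equation}\label{ham}
\zeta'=J(\mathcal H+\lambda\cW)\zeta,\qquad \zeta=\binom yz,\quad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation}
where $\mathcal H,\cW\in L^1([a,b],\CC^{2d\times2d})$ are Hermitian and $\cW\ge0$. Under a boundary condition \eqref{bc}, the multiplicity of $\lambda\in\RR$ as an eigenvalue is $\dim E_\lambda-\min_{\mu\in\RR}\dim E_\mu$. For \eqref{eq} this agrees with the earlier definition, by Proposition \ref{p:count}.

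\begin{theorem}\label{t:normal}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] The eigenvalues of \eqref{ham} are bounded from below for some self-adjoint boundary condition.
\item[\rm(ii)] They are bounded from below for every self-adjoint boundary condition.
\item[\rm(iii)] There are $\omega\in\Om$, a nondecreasing Lipschitz map $\phi$ of $[a,b]$ onto itself, and an absolutely continuous matrix function $T$ with $T^*JT=J$, all independent of $\lambda$, such that
\[
\tau\longmapsto T(\tau)^{-1}\zeta(\phi(\tau))
\]
solves \eqref{eq} whenever $\zeta$ solves \eqref{ham} with the same $\lambda$.
\end{itemize}
The transformation in {\rm(iii)} induces a homeomorphism of $\cB$ under which the eigenvalues of the two systems coincide, with multiplicity.
\end{theorem}

Through this homeomorphism, Theorems \ref{t:main} and \ref{t:fixed} describe the jumps of $\lambda_n$ on $\cB$ for every system \eqref{ham} that has a first eigenvalue.

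The proof uses the eigenphases of Atkinson \cite[Chapter 10]{Atk} and Kato's transport of projections \cite[Chapter II, \S4]{Kato}. It passes to a limit of monotone Lagrangian curves of bounded length. Curves of this kind also arise from finite Morse index in optimal control \cite{AB}.

A \emph{Lagrangian frame} is a matrix $X=\binom YZ$ of full column rank, with square blocks satisfying $Y^*Z=Z^*Y$. The matrix $U=(Z+iY)(Z-iY)^{-1}$ is then unitary. If a dot denotes the derivative in any real parameter, then
\begin{equation}\label{cayley}
-iU^*\dot U=2\big((Z-iY)^{-1}\big)^*(Z^*\dot Y-Y^*\dot Z)(Z-iY)^{-1}.
\end{equation}

\begin{lemma}\label{l:rot}
Suppose that $\mathcal H=0$ and that {\rm(i)} holds. Let $\pi_\lambda(t)$ be the orthogonal projection onto the space of values at $t$ of the solutions with $y(a)=0$. Then
\[
\sup_{k>0}\ k\int_a^b\tr(\cW\pi_{-k})<\infty .
\]
\end{lemma}
\begin{proof}
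Consider first any Lagrangian frame that is analytic in $\lambda\in\RR$ and satisfies $Z^*\dot Y-Y^*\dot Z\ge0$. Let $U_0$ be a fixed unitary matrix. By Rellich's theorem \cite[Chapter II, \S6]{Kato}, applied locally to a Cayley transform, $U_0^{-1}U(\lambda)$ has eigenvalues $e^{i\theta_j(\lambda)}$ with real-analytic $\theta_j$, and locally analytic orthonormal eigenvectors. By \eqref{cayley}, each $\theta_j$ is constant or strictly increasing. The dimension of $\ker(U-U_0)$ exceeds its minimum exactly where a nonconstant $\theta_j$ lies in $2\pi\mathbb Z$. Consequently:
\begin{quote}
$(*)$\quad these points are bounded from below if and only if a continuous branch of $\arg\det U(\lambda)$ is bounded from below.
\end{quote}
The second condition does not involve $U_0$.

For a matrix solution $X=\binom YZ$ of \eqref{ham} whose initial value is independent of $\lambda$, differentiation gives
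\begin{equation}\label{wr}
(Z^*\partial_\lambda Y-Y^*\partial_\lambda Z)(b)=\int_a^bX^*\cW X,\qquad
Z^*Y'-Y^*Z'=\lambda X^*\cW X .
\end{equation}
By the first identity, $(*)$ applies to the frame formed by the boundary values $(\rho,\eta)$ of the fundamental matrix. Every self-adjoint boundary condition has the form $\eta+i\rho=U_0(\eta-i\rho)$ with $U_0$ unitary, and then $\dim E_\lambda=\dim\ker(U-U_0)$. So (i) implies that the Dirichlet eigenvalues are bounded from below.

Now let $X(t,\lambda)$ be the $2d\times d$ solution with $X(a)=\binom0I$, and let $U(t,\lambda)$ be its unitary matrix. Then $\pi_\lambda=X(X^*X)^{-1}X^*$. By \eqref{cayley} and the second identity in \eqref{wr},
\[
2\lambda\int_a^b\tr(\cW\pi_\lambda)
\]
is a continuous branch of $\arg\det U(b,\lambda)$. Moreover, $\dim\ker(U(b,\lambda)-I)=\dim\ker Y(b,\lambda)$ is the dimension of $E_\lambda$ for the Dirichlet problem. By $(*)$, the branch is bounded from below.
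\end{proof}

\begin{proof}[Proof of Theorem \ref{t:normal}]
Assume (iii). The transformation is a bijection between the solution spaces. It acts on boundary values by $T(a)^{-1}$ and $T(b)^{-1}$, and these preserve $\tilde\rho^*\eta-\tilde\eta^*\rho=\tilde\zeta^*J\zeta\big|_a^b$. This proves the last assertion, and with Proposition \ref{p:count} it gives (ii). Clearly (ii) implies (i).

Assume (i). Let $T_0$ be the fundamental matrix at $\lambda=0$ with $T_0(a)=I$. Then $T_0^*JT_0=J$, and passing to $T_0^{-1}\zeta$ replaces $(\mathcal H,\cW)$ by $(0,T_0^*\cW T_0)$. We may therefore assume that $\mathcal H=0$, and multiply $T$ on the left by $T_0\circ\phi$ at the end.

Fix $k\ge1$, and put $\pi=\pi_{-k}$ and $M=k\pi\cW\pi\ge0$. The range of $\pi$ is Lagrangian, so $(I-\pi)J=J\pi$. Differentiating $\pi=X(X^*X)^{-1}X^*$, with $X'=-kJ\cW X$, gives
\[
\pi'=-JM+MJ=\Gamma\pi-\pi\Gamma,\qquad \Gamma:=-JM-MJ .
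\]
The matrix $\Gamma$ is skew-Hermitian and commutes with $J$. Let $T_k'=\Gamma T_k$ and $T_k(a)=I$. Then $T_k$ is unitary, commutes with $J$, and satisfies $T_k^*\pi T_k=\pi(a)=\diag(0,I)$. Hence $T_k^*MT_k=\diag(0,R_k)$ with $R_k\ge0$, and
\[
-T_k^*\Gamma T_k=J\diag(R_k,R_k).
\]
For every $\lambda$ and every solution $\zeta$ of \eqref{ham}, we obtain
\begin{equation}\label{frame}
(T_k^*\zeta)'=J\big(\diag(R_k,R_k)+\lambda\cW_k\big)T_k^*\zeta,\qquad \cW_k=T_k^*\cW T_k .
\end{equation}
Here $|\cW_k|=|\cW|$ and $|T_k'|=|R_k|$, and the lower right block of $\cW_k$ is $R_k/k$. By Lemma \ref{l:rot}, the functions $R_k$ are bounded in $L^1$.

Apply Lemma \ref{l:time} to the pairs $(R_k,\cW_k)$. The maps $\phi_k$ and $T_k\circ\phi_k$ are uniformly Lipschitz. Along a subsequence they converge uniformly to Lipschitz maps $\phi$ and $T$. The map $\phi$ is nondecreasing and onto, and $T$ is unitary and commutes with $J$. We may also assume that
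\[
\phi_k'\cdot(R_k\circ\phi_k)\to R\ge0,\qquad \phi_k'\cdot(\cW_k\circ\phi_k)\to\cW_\infty\ge0
\]
weak-$*$ in $L^\infty$. The lower right block of $\cW_\infty$ vanishes. By positivity, $\cW_\infty=\diag(W,0)$ with $W\ge0$.

The functions $(T_k^*\zeta)\circ\phi_k$ converge uniformly to $T^*(\zeta\circ\phi)$. We can therefore pass to the limit in the integrated form of \eqref{frame}, written in the new time. The limit is \eqref{eq} with $\omega=(R,-R,W)\in\Om$. This proves (iii).
\end{proof}

\begin{remark}
When the equation varies, the condition $R\ge0$ cannot be replaced by semiboundedness of each member of the family. On $[0,3]$ take $d=1$, Neumann conditions, and
\[
R=-\ve1_{[1,2]},\qquad Q=0,\qquad W=1_{[0,1]}+\ve1_{[2,3]}.
\]
The eigenvalues are $0$ and $-(1+\ve)/\ve^2$. One of them tends to $-\infty$ as $\ve\to0^+$, although the limit problem has $s=0$.
\end{remark}

\end{document}
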